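\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Duality of abstract Ces\`aro spaces]{A short proof of the duality theorem for abstract Ces\`aro spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le\'snik and Maligranda proved that $(CX)'=\widetilde{X'}$ for every Banach ideal space $X$ on $[0,\infty)$ on which the Ces\`aro operator and one dilation $\sigma_\tau$, $0<\tau<1$, are bounded. We prove this theorem, with the same constants, from the Tonelli and monotone convergence theorems alone. One inclusion is a single chain of inequalities, and the other comes from an explicit test function. The same arguments give the duality on $[0,1]$, without interpolation and without the Fatou property, and the duality for sequence spaces.
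\end{abstract}

\maketitle

\section{Introduction}

The K\"othe duals of the Ces\`aro sequence spaces $ces_p$ were described isometrically by Jagers \cite{Ja74}, and those of the weighted function spaces by Kami\'nska and Kubiak \cite{KK12}. Up to equivalence of norms there is a simpler description, in terms of the nonincreasing majorant $\widetilde g$ of a function $g$. It was obtained by Bennett \cite{Be96} for $ces_p$, by Astashkin and Maligranda \cite{AM09} for $Ces_p$, and by Kerman, Milman and Sinnamon \cite{KMS07} for Ces\`aro spaces built on symmetric spaces. The general theorem, $(CX)'=\widetilde{X'}$ for Banach ideal spaces $X$, is due to Le\'snik and Maligranda \cite{LM15}. Later work, such as \cite{ALM19} and \cite{KT24}, uses it as a starting point, and the proof in \cite{LM15} is the simplest one known to us.

That proof has three ingredients. The inclusion $\widetilde{X'}\hookrightarrow (CX)'$ is derived from an estimate of $Cf$ by the iterate $CCf$, modelled on one of Curbera and Ricker \cite{CR13}, and from Hardy's lemma on integration against nonincreasing functions. The harder, opposite inclusion is reduced to a theorem quoted from Sinnamon \cite[Theorem 2.1]{Si03}: for $f,g\ge 0$,
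\begin{equation}\label{sinnamon}
\int f\,\widetilde g=\sup\Big\{\int hg:\ h\ge0,\ \int_0^s h\le\int_0^s f\ \text{ for all } s\Big\}.
\end{equation}
On $[0,1]$ the argument also needs step functions and a weighted form of the Calder\'on--Mityagin interpolation theorem.

The purpose of this note is to give a complete proof that quotes none of these results. We start from the definition of $\widetilde g$: for each $x$, the inequality $|g(t)|\le\widetilde g(x)$ holds for almost every $t\ge x$, and is nearly an equality on a set of positive measure. Averaging the inequality over $x$ gives one inclusion. Averaging the near equality over $t$ gives the other.

Some ideas are borrowed. Moving the mass of $f$ to the right, to places where $|g|$ is large, is Sinnamon's ``pushing mass'' \cite{Si03,Si07}, and Lemma~\ref{lem} below is also a consequence of \eqref{sinnamon}. (For related results on general measure spaces see \cite{SS23,Sa24}.) Here the mass is moved from all points at once by one explicit kernel, which makes the whole argument a few lines long. The logarithmic averages, and the fractional linear map used on $[0,1]$, come from \cite{CR13} and \cite[Lemmas 6 and 11]{LM15}. We apply them to the product $fg$ instead of $f$, and this removes both $CCf$ and Hardy's lemma.

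Section 2 fixes the notation. Section 3 contains the whole proof of the main theorem. Sections 4 and 5 treat $[0,1]$ and sequences. Results of \cite{LM15} are numbered as in its preprint of January 2014.

\section{Definitions and basic facts}

Let $I$ be $[0,\infty)$ or $[0,1]$ with Lebesgue measure, or $\mathbb N=\{1,2,\dots\}$ with counting measure. We discard the endpoints of the two intervals, so that $\{t\in I:t\ge x\}$ has positive measure for every $x\in I$. The symbol $\int_0^x$ denotes integration over $\{t\in I:t\le x\}$; on $\mathbb N$ it is a sum.

A \emph{Banach ideal space} on $I$ is a Banach space $X$ of classes of measurable, a.e.\ finite functions such that $|f|\le|g|$ and $g\in X$ imply $f\in X$ and $\|f\|_X\le\|g\|_X$. As in \cite{LM15}, the space $X$ is assumed to contain a strictly positive function. Its \emph{K\"othe dual} $X'$ consists of the measurable $g$ with
\[
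\|g\|_{X'}=\sup_{\|f\|_X\le1}\int_I|fg|<\infty .
\]
Such a $g$ is automatically finite a.e., and $\int_I|fg|\le\|f\|_X\|g\|_{X'}$ by definition. For a weight $0<w<\infty$, the space $X(w)$ has the norm $\|fw\|_X$, and $[X(w)]'=X'(1/w)$ with equal norms. We write $X\overset{A}{\hookrightarrow}Y$ if $X\subset Y$ and $\|f\|_Y\le A\|f\|_X$.

The \emph{Ces\`aro operator} and the \emph{nonincreasing majorant} are
\[
Cf(x)=\frac1x\int_0^xf(t)\,dt,\qquad \widetilde g(x)=\esssup_{t\in I,\ t\ge x}|g(t)| .
\]
They define the spaces $CX=\{f:C|f|\in X\}$ and $\widetilde X=\{g:\widetilde g\in X\}$, with
\[
\|f\|_{CX}=\|C|f|\|_X,\qquad \|g\|_{\widetilde X}=\|\widetilde g\|_X .
\]
The \emph{dilations} on $[0,\infty)$ are $\sigma_\tau f(x)=f(x/\tau)$. On $\mathbb N$ they are $(\sigma_mf)_n=f_{\lceil n/m\rceil}$ for $m\in\mathbb N$.

A Banach ideal space is \emph{symmetric} if membership and norm depend only on the distribution function of $|f|$. Equivalently, they depend only on the nonincreasing rearrangement $f^*$. The Fatou property is not assumed anywhere.

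\section{Duality on $[0,\infty)$}

For symmetric spaces the following result can be reached through down spaces and level functions; see \cite[Theorem D]{KMS07} and \cite[Theorem 2]{LM15}. We prove the general form, \cite[Theorem 3]{LM15}, with the constants found there.

\begin{theorem}[Le\'snik--Maligranda]\label{thm:main}
Suppose that $C$ and $\sigma_\tau$, for some $0<\tau<1$, are bounded on a Banach ideal space $X$ on $[0,\infty)$. Then $(CX)'=\widetilde{X'}$ with equivalent norms. More precisely,
\[
\widetilde{X'}\overset{A}{\hookrightarrow}(CX)'\overset{B}{\hookrightarrow}\widetilde{X'},
\qquad A=\frac{\|\sigma_\tau\|_{X\to X}}{\tau\ln(1/\tau)},\quad B=\|C\|_{X\to X}.
\]
\end{theorem}

We need one lemma. It holds for all three choices of $I$.

\begin{lemma}\label{lem}
Let $X$ be a Banach ideal space on $I$. If $f\in CX$ and $g\in(CX)'$, then
\[
\int_I|f|\,\widetilde g\le\|f\|_{CX}\|g\|_{(CX)'} .
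\]
\end{lemma}

\begin{proof}
Assume $f\ge0$, fix $n\ge2$, and put $u_n=\min\{n,(1-\frac1n)\widetilde g\}$. At each $x$ either $u_n(x)<\widetilde g(x)$ or $u_n(x)=0$, so the set
\[
E_x=\{t\in I:\ t\ge x,\ |g(t)|\ge u_n(x)\}
\]
has positive measure. Define
\[
K(x,t)=\frac{e^{-t}\chi_{E_x}(t)}{\int_{E_x}e^{-s}\,ds},\qquad h(t)=\int_If(x)K(x,t)\,dx .
\]
The kernel $K$ is jointly measurable, since $g$ and $u_n$ are measurable. It satisfies $\int_IK(x,t)\,dt=1$ and vanishes for $t<x$. By Tonelli's theorem,
\[
\int_0^sh(t)\,dt=\int_0^sf(x)\int_0^sK(x,t)\,dt\,dx\le\int_0^sf(x)\,dx\qquad(s\in I).
\]
Thus $Ch\le Cf$, so $h\in CX$ and $\|h\|_{CX}\le\|f\|_{CX}$. Since $u_n(x)\le|g(t)|$ wherever $K(x,t)\ne0$,
\[
\int_Ifu_n\le\int_If(x)\int_IK(x,t)|g(t)|\,dt\,dx=\int_Ih|g|\le\|f\|_{CX}\|g\|_{(CX)'} .
\]
As $u_n\nearrow\widetilde g$, monotone convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
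Let $g\in(CX)'$. For $f\in X$ we have $\|f\|_{CX}\le B\|f\|_X$, so Lemma~\ref{lem} gives
\[
\|\widetilde g\|_{X'}=\sup_{\|f\|_X\le1}\int_0^\infty|f|\,\widetilde g\le B\|g\|_{(CX)'} .
\]
Conversely, let $g\in\widetilde{X'}$ and $f\in CX$. We use $\int_{\tau t}^t dx/x=\ln(1/\tau)$, Tonelli's theorem, and $|g(t)|\le\widetilde g(x)$ for a.e.\ $t\ge x$:
\begin{align*}
\ln\frac1\tau\int_0^\infty|fg|
&=\int_0^\infty\frac1x\int_x^{x/\tau}|f(t)g(t)|\,dt\,dx\\
&\le\frac1\tau\int_0^\infty\widetilde g(x)\,C|f|(x/\tau)\,dx
\le\frac{\|\sigma_\tau\|_{X\to X}}{\tau}\,\|\widetilde g\|_{X'}\|f\|_{CX}.
\end{align*}
Hence $\|g\|_{(CX)'}\le A\|\widetilde g\|_{X'}$.
\end{proof}

\section{Duality on $[0,1]$}

On a finite interval the dual carries the weight $1/(1-x)$, as Astashkin and Maligranda \cite[Theorem 3]{AM09} found for $X=L^p$. The two parts of the next theorem are Theorems 4 and 5 of \cite{LM15}, except that the Fatou property, assumed there in part (b), is not needed.

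\begin{theorem}\label{thm:01}
Let $X$ be a Banach ideal space on $[0,1]$, and put $Y=X'(\frac1{1-x})$.
\begin{itemize}
\item[(a)] If $C:X(1-x)\to X$ is bounded, then $(CX)'\hookrightarrow\widetilde Y$.
\item[(b)] If $X$ is symmetric, then $\widetilde Y\hookrightarrow(CX)'$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $Y=[X(1-x)]'$, Lemma~\ref{lem} gives
\[
\|\widetilde g\|_Y=\sup_{\|f\|_{X(1-x)}\le1}\int_0^1|f|\,\widetilde g\le\|C\|_{X(1-x)\to X}\|g\|_{(CX)'} .
\]

(b) The map $\varphi(x)=2x/(1+x)$ is an increasing bijection of $(0,1)$, with $x<\varphi(x)\le2x$ and $\varphi'\ge\frac12$. Its inverse is $t/(2-t)$, and
\[
\int_{t/(2-t)}^t\frac{dx}{x(1-x)}=\ln\frac t{1-t}-\ln\frac t{2(1-t)}=\ln2 .
\]
Let $g\in\widetilde Y$, $f\in CX$ and $F=C|f|$. As on the half-line,
\begin{align*}
\ln2\int_0^1|fg|&=\int_0^1\frac1{x(1-x)}\int_x^{\varphi(x)}|f(t)g(t)|\,dt\,dx\\
&\le2\int_0^1\frac{\widetilde g(x)}{1-x}\,F(\varphi(x))\,dx\le2\,\|\widetilde g\|_Y\|F\circ\varphi\|_X .
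\end{align*}
Because $\varphi'\ge\frac12$, the distribution function of $F\circ\varphi$ is at most twice that of $F$. Hence $(F\circ\varphi)^*(x)\le F^*(x/2)$. On $(0,1)$ the function $F^*(x/2)$ is equimeasurable with the sum of $F^*\chi_{(0,1/2)}$ and its translate by $\frac12$. Therefore $\|F\circ\varphi\|_X\le2\|F\|_X=2\|f\|_{CX}$, and $\|g\|_{(CX)'}\le\frac4{\ln2}\|\widetilde g\|_Y$.
\end{proof}

\begin{remark}
The constant $4/\ln2$ is not optimal: under the Fatou property, the interpolation argument of \cite{LM15} yields $e$. Symmetry was used only to bound the operator $F\mapsto F\circ\varphi$ on $X$. So (b) holds whenever this operator is bounded, for example for $X=L^p(x^\alpha)$.
\end{remark}

Let $C^*f(x)=\int_x^1f(t)\,dt/t$ be the Copson operator. We now recover \cite[Corollary 13]{LM15}, again without the Fatou property. The Hardy-type inequality in its proof goes back to \cite{AM09}; see also \cite[Lemma 10]{LM15}.

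\begin{corollary}
If $C$ and $C^*$ are bounded on a symmetric space $X$ on $[0,1]$, then $(CX)'=\widetilde{X'(\frac1{1-x})}$ with equivalent norms.
\end{corollary}

\begin{proof}
Only the hypothesis of Theorem~\ref{thm:01}(a) has to be checked. Let $f\in X(1-x)$ and $v(t)=(1-t)|f(t)|$. The reflection $Rv(t)=v(1-t)$ is an isometry of $X$. For $t\le x$ we have $\frac1{x(1-t)}\le\frac1x+\frac1{1-t}$, so
\[
C|f|(x)\le Cv(x)+\int_0^x\frac{v(t)}{1-t}\,dt=Cv(x)+RC^*Rv(x).
\]
Thus $\|C\|_{X(1-x)\to X}\le\|C\|_{X\to X}+\|C^*\|_{X\to X}$.
\end{proof}

\section{Duality in the sequence case}

For $X=\ell^p$, $1<p<\infty$, the next result was proved by Bennett \cite{Be96} through factorization and by Grosse-Erdmann \cite{GE98} through the blocking technique. For $m=3$ it is \cite[Theorem 6]{LM15}, where the constant of the first inclusion is $4\|\sigma_3\|_{X'\to X'}$.

\begin{theorem}
Let $X$ be a Banach ideal space on $\mathbb N$. Suppose that $C$ is bounded on $X$ and that $\sigma_m$ is bounded on $X'$ for some integer $m\ge2$. Then
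\[
\widetilde{X'}\overset{A}{\hookrightarrow}(CX)'\overset{B}{\hookrightarrow}\widetilde{X'},
\qquad A=\frac{\|\sigma_m\|_{X'\to X'}}{\ln m},\quad B=\|C\|_{X\to X}.
\]
\end{theorem}

\begin{proof}
The second inclusion follows from Lemma~\ref{lem} exactly as in Theorem~\ref{thm:main}. For the first, let $g\in\widetilde{X'}$ and $f\in CX$. Since $\sum_{n=k}^{mk}1/n\ge\ln m$ for every $k$,
\begin{align*}
\ln m\sum_{k=1}^\infty|f_kg_k|&\le\sum_{n=1}^\infty\frac1n\sum_{k=\lceil n/m\rceil}^n|f_kg_k|
\le\sum_{n=1}^\infty(\sigma_m\widetilde g)_n\,(C|f|)_n\\
&\le\|\sigma_m\|_{X'\to X'}\|\widetilde g\|_{X'}\|f\|_{CX}.\qedhere
\end{align*}
\end{proof}

\end{document}
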